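\documentclass[12pt]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\step}[1]{\medskip\noindent{\bf #1.}\quad}
\newcommand{\R}{\mathbb R}
\newcommand{\vv}{\boldsymbol v}
\newcommand{\uu}{\boldsymbol u}
\newcommand{\ee}{\boldsymbol e}
\newcommand{\bg}{\boldsymbol g}
\newcommand{\nn}{\boldsymbol n}
\newcommand{\sH}{\mathsf H}
\newcommand{\iO}{\int_\Omega}
\newcommand{\eps}{\varepsilon}
\renewcommand{\phi}{\varphi}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\title{On chaos and universal dynamics in Cahn--Hilliard flows\\
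with a linear reaction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
The Cahn--Hilliard equation keeps a Lyapunov functional when it is coupled
either to an incompressible flow or to a linear reaction. Whether this
remains true when both are present has been an open question. We show that
it does not, and that the coupled system can approximately reproduce every
smooth flow on a closed manifold. Given such a flow, and arbitrary fixed
viscosity and mobility, we find a convex, nearly spherical container in
$\R^3$ and an interval of reaction rates for which an open and dense set of
small perturbations of the homogeneous state is attracted to invariant
manifolds carrying that flow, up to a rescaling of time and an arbitrarily
small $C^k$ error. Stable oscillations and chaotic attractors of arbitrarily
large dimension follow. All coefficients are constant and there is no
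forcing. The result covers the fourth-order model and the sixth-order model
with curvature effects, the quartic and logarithmic potentials, and
Brinkman, Darcy, Stokes and Navier--Stokes flows.
\end{abstract}

\section{Introduction}

The long-time analysis of diffuse-interface models for binary fluids rests on
the decay of a free energy, which drives the mixture towards equilibrium.
Models for reacting mixtures and biological emulsions also contain a mass
source, which can feed energy into the system. It is then a basic question
whether the mixture still comes to rest.

We answer this question for the simplest source, the linear reaction of Oono
type. In a smooth bounded domain $\Omega\subset\R^3$ with boundary $\Gamma$
and outward normal $\nn$, we consider
\begin{align}
 &\rho\bigl(\partial_t\vv+(\vv\cdot\nabla)\vv\bigr)
  -\dv(\eta D\vv-p\mathbb I)+\lambda\vv=\mu\nabla\phi,
  \qquad \dv\vv=0, \label{vel}\\
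 &\partial_t\phi+\vv\cdot\nabla\phi-m\Delta\mu=-\sigma\phi,
  \qquad \mu=\frac{\delta\mathcal E}{\delta\phi}. \label{phase}
\end{align}
Here $\vv$ is the velocity, $D\vv$ its symmetrized gradient, $p$ the pressure,
$\phi$ the order parameter and $\mu$ the chemical potential. The density
$\rho$, viscosity $\eta$, friction $\lambda$, mobility $m$ and reaction rate
$\sigma$ are constants. With a double-well potential $F$ and $f=F'$, the
energy is either
\begin{equation}\label{E4}
 \mathcal E(\phi)=\mathcal G(\phi):=\iO\Bigl(\frac12|\nabla\phi|^2+F(\phi)\Bigr),
\end{equation}
which gives an equation of fourth order, or the curvature energy
\begin{equation}\label{E6}
 \mathcal E(\phi)=\frac12\iO\bigl(-\Delta\phi+f(\phi)\bigr)^2+\nu\,\mathcal G(\phi),
\end{equation}
which gives an equation of sixth order. We impose
$\partial_{\nn}\phi=\partial_{\nn}\mu=0$ on $\Gamma$, and also
$\partial_{\nn}\Delta\phi=0$ in the case \eqref{E6}. For the fluid, $\Gamma$
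is either a solid wall or free of traction.

Let us recall what is known. The system with the energy \eqref{E6}, $\rho=0$
and a traction-free boundary was introduced, with more general coefficients
and sources, by Colli, Gilardi, Signori and Sprekels \cite{CGSS}. They proved
existence, uniqueness for constant viscosity and mobility, and the Darcy
limit; optimal control is treated in \cite{CGSS2}. With the energy \eqref{E4}
and $\rho>0$, one has the Navier--Stokes--Cahn--Hilliard--Oono system, for
which exponential attractors in two dimensions were constructed in \cite{BGM}
and weak solutions with singular potentials in \cite{MT}.

If $\sigma=0$, then $\frac\rho2\iO|\vv|^2+\mathcal E(\phi)$ decreases in time;
see \cite{Abels} for the resulting convergence to equilibrium. If the flow is
omitted, the mean of $\phi$ decays, and on functions of zero mean
\eqref{phase} is the gradient flow of an energy of Ohta--Kawasaki type; see
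\cite{GGM}. Neither argument applies to the full system. He and Wu
\cite[Sect.~1]{HW} record as open both the existence of a Lyapunov functional
for the Navier--Stokes--Cahn--Hilliard--Oono system and the convergence of its
bounded solutions, in particular for the logarithmic potential. They prove
convergence for a model with a modified capillary force. On the other hand,
simulations and formal amplitude equations \cite{Datt} indicate that reacting
emulsions in Stokes flow can be chaotic. We are not aware of an earlier proof
that \eqref{vel}--\eqref{phase} has even one nonconstant periodic solution.

Our main result answers both questions of \cite{HW} negatively in three
dimensions. More generally, it shows that the dynamics which typically follows
the first instability of the homogeneous state can be prescribed at will, up
to a small error, by slightly deforming a spherical container.

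The realization of vector fields in parabolic equations goes back to
Pol\'a\v cik \cite{Pol}; Dancer and Pol\'a\v cik \cite{DP} treated spatially
homogeneous equations by choosing the nonlinearity and the domain. For fluids,
Vakulenko \cite{Vak} obtained strange attractors in the Boussinesq system with
a designed heat source. Tao \cite{Tao} and Torres de Lizaur \cite{TdL} embedded
finite-dimensional dynamics in the Euler equations on manifolds of high
dimension. In our setting the nonlinearity, the transport coefficients and the
dimension are fixed, and only $\sigma$ and the container are at our disposal.

The proof starts from a highly degenerate eigenvalue of a large ball.
A deformation of the boundary selects any subspace of the eigenspace as the
space of critical modes. Building these modes from Gaussian beams, we adjust
the gradient part of the amplitude equation so precisely that a very small
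hydrodynamic term determines the motion. The use of transversality at a
multiple eigenvalue is due to Colin de Verdi\`ere \cite{CdV}, and the
concentration of Gaussian beams is classical, see \cite{Sogge}.

Section~\ref{STAT} contains the assumptions and the results.
Section~\ref{FIN} treats a model system of ordinary differential equations.
Section~\ref{BALL} is devoted to the Laplacian and the flow problem near a
large ball, and the proof is completed in Section~\ref{PROOF}.

\section{Notation, assumptions and results}\label{STAT}

We write $\|\cdot\|$ for $L^2$ norms and $A$ for $-\Delta$ with homogeneous
Neumann conditions, and we let $H_s$, $s\in\R$, be the Hilbert scale with the
norms $\|(1+A)^{s/2}\cdot\|$. On Riemannian manifolds, vector fields are
identified with one-forms.

We assume that $m>0$, and that $F$ is even and $C^\infty$ near $0$, with
\begin{equation}\label{hpF}
 f(t)=-f_1t+f_3t^3+O(t^5),\qquad f_1>0,\quad f_3>0 .
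\end{equation}
This includes $F(t)=\frac14(t^2-1)^2$ and the logarithmic potential, for which
$f(t)=\vartheta\operatorname{artanh}t-\vartheta_0t$ with
$0<\vartheta<\vartheta_0$. In the case \eqref{E6}, we require that
\begin{equation}\label{hpnu}
 \nu<0\quad\text{or}\quad \nu>\tfrac85f_1 .
\end{equation}
For the fluid, we assume one of the following.
\begin{itemize}
\item[(W)] \emph{Solid wall.} Either $\eta>0$, $\lambda\ge0$, $\rho\ge0$ and
$\vv=\boldsymbol0$ on $\Gamma$; or $\eta=\rho=0$, $\lambda>0$ and
$\vv\cdot\nn=0$ on $\Gamma$.
\item[(T)] \emph{Traction-free boundary.} $\rho=0$, $\eta\ge0$, $\lambda>0$ and
$(\eta D\vv-p\mathbb I)\nn=\boldsymbol0$ on $\Gamma$.
\end{itemize}

Let $\boldsymbol V$ be the space of divergence-free fields in $H^1(\Omega)^3$,
or in $L^2(\Omega)^3$ if $\eta=0$, subject to the boundary condition in case
(W). For $\bg\in L^2(\Omega)^3$, Korn's inequality and the Lax--Milgram theorem
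give a unique $B\bg\in\boldsymbol V$ with
\[
 a(B\bg,\uu):=\iO\bigl(\eta D(B\bg):D\uu+\lambda B\bg\cdot\uu\bigr)
 =\iO\bg\cdot\uu\qquad\text{for all }\uu\in\boldsymbol V .
\]
The form $b(\bg,\bg'):=\iO B\bg\cdot\bg'$ is symmetric and nonnegative. In
case (W), $B$ annihilates gradients.

Next, put $\tilde f(t)=f(t)+f_1t$. Then $\mu=\alpha(A)\phi+\mathcal N(\phi)$,
where, for \eqref{E4} and \eqref{E6} respectively,
\begin{align*}
 &\alpha(t)=t-f_1, &&\mathcal N(\phi)=\tilde f(\phi),\\
 &\alpha(t)=(t-f_1)(t-f_1+\nu),
 &&\mathcal N(\phi)=(A-f_1+\nu)\tilde f(\phi)+\tilde f'(\phi)\bigl(A\phi+f(\phi)\bigr).
\end{align*}
The linearization of \eqref{phase} at rest is
$\partial_t\phi=(s(A)-\sigma)\phi$, with $s(t):=-mt\alpha(t)$. On $[0,\infty)$
the function $s$ has a unique maximum point $q>0$, and
\[
 \sigma_c:=s(q)>0,\qquad s''(q)<0 .
\]
If $A\phi=q\phi$, the quartic term of the Taylor expansion of $\mathcal E$ is
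\begin{equation}\label{quartic}
 \mathcal E_4(\phi)=\frac{k_4}4\iO\phi^4,\qquad
 k_4=f_3\ \text{ for \eqref{E4}},\quad
 k_4=f_3(4q-4f_1+\nu)\ \text{ for \eqref{E6}} .
\end{equation}
We have $k_4>0$. Indeed, in the case \eqref{E6}, $q$ is the larger zero of the
concave quadratic $s'$, and $s'(f_1-\nu/4)=m\nu(5\nu-8f_1)/16>0$ by
\eqref{hpnu}.

We regard \eqref{phase} as a semilinear parabolic equation in $H_0$ for
\eqref{E4}, and in $H_{-1}$ for \eqref{E6}. If $\rho=0$, we substitute
$\vv=B(\mu\nabla\phi)$. If $\rho>0$, we add the Leray projection of \eqref{vel}
in $L^2$. The phase space $\mathcal X$ is the fractional power space of order
$7/8$ of the linear part. Thus it is $H_{7/2}$ or $H_{17/4}$, multiplied, if
$\rho>0$, by the domain of the $7/8$-th power of the Stokes operator. Near $0$,
the map $\mathcal N$ is smooth from $H_{7/2}$ to $H_2$, respectively from
$H_{17/4}$ to $H_1$, and the convective terms and $\mu\nabla\phi$ are smooth
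from $\mathcal X$ to $L^2$. Hence the system generates a smooth local semiflow
near $0\in\mathcal X$, see \cite[Ch.~3]{Henry}. For the Brinkman model of
\cite{CGSS} with the quartic potential, its trajectories are the unique weak
solutions found there.

For $R>0$ and a small function $\theta$ on the unit sphere $S^2$, we set
\[
 \Omega_{R,\theta}:=\{r\omega:\ \omega\in S^2,\ 0\le r<R(1+\theta(\omega))\}.
\]

\begin{theorem}\label{main}
Fix the energy, the boundary conditions and $\rho,\eta,\lambda,m$ as above.
Let $X_0$ be a smooth vector field on a closed connected manifold $M$, and let
$k\ge1$ and $\eps_0>0$. Then there are a strictly convex domain
$\Omega=\Omega_{R,\theta}$, with $\theta$ analytic and
$\|\theta\|_{C^k}<\eps_0$, a nonempty open interval
$\mathcal I\subset(\sigma_c-\eps_0,\sigma_c)$ of positive numbers, and an open
neighborhood $\mathcal U$ of $0$ in $\mathcal X$, such that the following holds
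for every $\sigma\in\mathcal I$.
\begin{itemize}
\item[\rm(i)] The solutions starting in $\mathcal U$ are global, bounded in
$\mathcal X$, and satisfy $|\phi|<\eps_0$.
\item[\rm(ii)] There are finitely many $C^k$ embeddings
$\iota_i:M\to\mathcal U$ whose images are disjoint, invariant and locally
exponentially attracting. Each $\iota_i$ conjugates the flow of a field
$c_iX_i$ to the semiflow on $\iota_i(M)$, where $c_i>0$ is a constant and
\[
 \|X_i-X_0\|_{C^k(M)}<\eps_0 .
\]
\item[\rm(iii)] For an open and dense set of initial data in $\mathcal U$, the
solution converges exponentially to a trajectory in one of the sets
$\iota_i(M)$.
\end{itemize}
\end{theorem}

\begin{corollary}\label{cor}
Each of the following occurs, for an open interval of reaction rates, in convex
containers whose shape is arbitrarily close to a ball.
\begin{itemize}
\item[\rm(a)] An open and dense set of small initial data is attracted to
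nonconstant periodic orbits. In particular, bounded solutions need not converge,
and no functional decreases strictly along all nonconstant solutions.
\item[\rm(b)] An open and dense set of small initial data is attracted to
transitive hyperbolic attractors with positive topological entropy and any
prescribed number $d_u\ge1$ of expanding directions.
\end{itemize}
\end{corollary}

For (a), apply the theorem to a rotation of the circle. For (b), apply it to
the geodesic flow of a closed hyperbolic manifold of dimension $d_u+1$, which is
a transitive Anosov flow and is structurally stable \cite{KH}. In the same way
one obtains any attractor that persists under $C^k$ perturbations, such as the
suspension of a Plykin attractor.

\begin{remark}
Consider \eqref{E4} and (W) with $f'\ge-f_1$, as for the two potentials above.
Testing \eqref{phase} with $\phi$ gives
$\frac12\frac d{dt}\|\phi\|^2\le(\sigma_c-\sigma)\|\phi\|^2$. Thus $\phi$ decays
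in every container if $\sigma>\sigma_c$, while arbitrary dynamics occurs
immediately below $\sigma_c$. The container in Theorem~\ref{main} is large and
depends on the prescribed flow. We make no assertion about a container given in
advance, about large data, or about two dimensions.
\end{remark}

We close the section with two standard tools. They concern vector fields on a
compact manifold that point inwards along its boundary, if there is one.
\begin{itemize}
\item[(D1)] A closed $k$-normally hyperbolic invariant manifold persists under
$C^k$-small perturbations, as a $C^k$-close manifold of the same kind which is
the maximal invariant set in a fixed neighborhood. Orbits converging to it
converge exponentially to orbits on it. They form an immersed manifold whose
codimension is the rank of the unstable normal bundle \cite[Thm.~4.1]{HPS}.
\item[(D2)] The chain recurrent set is compact and invariant, contains all
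$\omega$-limit sets, and depends upper semicontinuously on the field. The flow
restricted to it is chain recurrent. For the gradient of a function with
finitely many critical values, it is the critical set \cite[Ch.~II]{Conley}.
\end{itemize}
Below, $\ell$ is the degree of a spherical harmonic. The letter $C$ denotes
constants independent of $\ell$ and $R$, while $C_\ell$ may depend on $\ell$
but not on $R$.

\section{A finite-dimensional realization result}\label{FIN}

From now on, $M$, $X_0$, $k$ and $\eps_0$ are fixed.

\begin{definition}
A $C^k$ vector field $X$ as in (D1)--(D2) is \emph{admissible} if its chain
recurrent set lies in a finite disjoint union of closed connected $k$-normally
hyperbolic invariant manifolds $N$, each having one of the following properties:
\begin{itemize}
\item its unstable normal bundle is nontrivial;
\item it is attracting, and a smooth map $\pi$ from a neighborhood of $N$ to $M$
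restricts to a diffeomorphism $N\to M$ with
$\|c^{-1}\pi_*(X|_N)-X_0\|_{C^k}<\eps_0$ for some $c>0$.
\end{itemize}
\end{definition}

The field $X_0$ itself is admissible, with $N=M$. Admissibility is preserved by
positive constant factors and, by (D1)--(D2), by $C^k$-small perturbations.
Every forward orbit of an admissible field converges to one of the manifolds
$N$. Those of the first kind attract a null set, so the basins of those of the
second kind have an open and dense union.

\begin{lemma}\label{bott}
Let $V$ be a Morse--Bott function on a compact Riemannian manifold, with
$\nabla V$ pointing inwards along the boundary. Let $Z$ be a smooth one-form
whose pullback to every critical manifold of local maxima of $V$ is admissible.
Then $dV+\kappa Z$ is admissible for all small $\kappa>0$. This holds uniformly
for small perturbations of $Z$ in a finite-dimensional space of smooth forms.
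\end{lemma}

\begin{proof}
The critical manifolds $N$ are normally hyperbolic to every order, and they
persist as manifolds $N_\kappa$. By (D1)--(D2), the chain recurrent set of
$dV+\kappa Z$ is contained in the union of the chain recurrent sets of its
restrictions to the $N_\kappa$. If $N$ does not consist of local maxima, then
$N_\kappa$ has an unstable normal direction.

Otherwise, project the field on $N_\kappa$ to $N$ by the nearest point
projection. The manifold $N_\kappa$ depends on the finite-dimensional parameter
$\kappa Z$ with any finite degree of smoothness \cite[Thm.~9.1]{Fen}, and the
Hessian of $V$ preserves the normal spaces of $N$. So the projected field is
$\kappa(Z|_N+o(1))$ in $C^k$, and it is admissible. Its normally hyperbolic
manifolds are also normally hyperbolic in the ambient space, because the rates
within $N_\kappa$ are $O(\kappa)$, while the transverse contraction rate is
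bounded below.
\end{proof}

Let $G$ be a symmetric $n\times n$ matrix with $G_{jj}=1$ for all $j$. The
flow of the mixture will produce the one-form
\begin{equation}\label{ZG}
 Z_G:=\sum_{i,j=1}^nG_{ij}\,x_iy_i\,(x_j\,dy_j-y_j\,dx_j)
 \qquad\text{on }\R^n\times\R^n .
\end{equation}
We will not need to know the off-diagonal entries of $G$. On a Euclidean space
$E$ with three orthogonal blocks of variables $z=(\xi,\zeta_+,\zeta_-)$, we set
\begin{equation}\label{P0}
 P_0(z):=\tfrac14\bigl(|z|^4+|\xi|^4+|\zeta_+|^4+|\zeta_-|^4\bigr)\ge\tfrac13|z|^4 .
\end{equation}

\begin{proposition}\label{model}
There is an integer $n$ with the following property. For every $G$ as above,
there are a space $E$, linear maps $x=x(\zeta_+)$ and $y=y(\zeta_-)$ with values
in $\R^n$, and a quartic form $V$ on $E$, such that
\begin{equation}\label{ode}
 z-\tfrac14\nabla P_0(z)+\kappa\bigl(\nabla V(z)+Z(z)\bigr)
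\end{equation}
is admissible on $\{|z|\le3\}$ for all $\kappa$ in some interval $(0,\kappa_0)$
and all homogeneous cubic fields $Z$ in some neighborhood of
$Z_*:=(x,y)^*Z_G$.
\end{proposition}

\noindent\emph{Proof.} We proceed in four steps.

\step{An admissible field on a sphere}
Embed $M$ in an affine chart of $\R P^d$, with $d\ge\dim M+2$. The complement of
a thin tube around $M$ is connected. Hence $-\operatorname{dist}(\cdot,M)^2$
extends from the tube to a Morse--Bott function with no further local maxima,
by the cancellation theorem \cite[Thm.~8.1]{Milnor}. Extend $X_0$ to $\R P^d$,
lift both objects to $S^d$, and apply Lemma~\ref{bott}. We obtain an admissible
one-form $\gamma$ on the round sphere $S^d$ that is invariant under
$\xi\mapsto-\xi$.

Put $n=(d+1)^2$. Since $\hat y(\xi):=\xi\otimes\xi$ embeds $\R P^d$ in $\R^n$,
there is a smooth even map $\hat p:S^d\to\R^n$ with
$\gamma=\hat p\cdot d\hat y$.

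\step{Representation by means of $Z_G$}
With $Q:=\frac12\sum G_{ij}x_iy_ix_jy_j$ and $p:=2\nabla_yQ$, we have
$Z_G=p\cdot dy-dQ$. Let $u\in\{-1,1\}^n$ maximize $u\cdot Gu$. Comparing $u$
with the vector obtained by changing its $j$-th sign gives
$u_j(Gu)_j\ge G_{jj}=1$. At the point $x=(1,\dots,1)$, $y=u$,
\[
 \frac{\partial^2Q}{\partial x_i\partial y_j}
 =u_i\bigl(G_{ij}+\delta_{ij}u_j(Gu)_j\bigr).
\]
If $G$ is positive semidefinite, this matrix is therefore invertible. For
general $G$, take instead $y_j=t^j$. Then the mixed Hessian is
$\operatorname{diag}(y)G+\operatorname{diag}(Gy)$, and its invertibility would
require a separate argument. \emph{Only Gram matrices occur below, so we include
positive semidefiniteness among the requirements on $G$ in \eqref{ZG} and in the
proposition.}

It follows that $(p,y)$ are coordinates near $x=(1,\dots,1)$, $y=u$. Let $p_0$
be the value of $p$ there. For small $t>0$, the equations $p=p_0+t\hat p(\xi)$
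and $y=u+t\hat y(\xi)$ define a smooth even map $S^d\to\R^{2n}$. It pulls $Z_G$
back to $t^2\gamma-d\psi$, with $\psi$ smooth and even.

Approximate this map and $\psi$ in $C^{k+1}$ by even polynomials, and make them
homogeneous by inserting powers of $|\xi|^2$. We obtain an even integer $N$,
linear maps $x,y$ from $E_0:=(\R^{d+1})^{\otimes N}$ to $\R^n$, and a quadratic
form $\Psi$ on $E_0$, such that
\begin{equation}\label{onSd}
 \bigl(x(\xi^{\otimes N}),y(\xi^{\otimes N})\bigr)^*Z_G+d\,\Psi(\xi^{\otimes N})
 \quad\text{is admissible on }S^d .
\end{equation}

\step{Reduction of the degree}
Let $E=\R^{d+1}\times E_0\times E_0$, and let $\Sigma\subset E$ be the product
of the three unit spheres. Define operators on $E_0$ and quartic forms on $E$ by
\begin{gather*}
 \mathcal A(\xi):=\sum_{i=1}^NI^{\otimes(i-1)}\otimes\xi\xi^\top\otimes I^{\otimes(N-i)},\\
 V_1:=\zeta_+\cdot\mathcal A(\xi)\zeta_++\zeta_-\cdot\mathcal A(\xi)\zeta_-,
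 \qquad V_2:=|\xi|^2\,\Psi(\zeta_+).
\end{gather*}
For $|\xi|=1$, the largest eigenvalue of $\mathcal A(\xi)$ is $N$. It is simple,
with eigenvector $\xi^{\otimes N}$. Locally we can write $\xi=O(\xi)\xi_0$ with
$O(\xi)$ orthogonal and smooth in $\xi$. After the substitution
$\zeta_\pm=O(\xi)^{\otimes N}\zeta'_\pm$, the function $V_1|_\Sigma$ is a sum of
two fixed quadratic forms on spheres. Thus it is Morse--Bott, and its local
maxima form the four manifolds on which
$\zeta_+,\zeta_-\in\{\xi^{\otimes N},-\xi^{\otimes N}\}$.

Each of these is a copy of $S^d$ with $1+2N$ times the round metric. The form
$Z_G$ is invariant under $x\mapsto-x$ and under $y\mapsto-y$, so on each copy
$Z_*+dV_2$ pulls back to \eqref{onSd}. By Lemma~\ref{bott}, $dV+Z_*$ is
admissible on $\Sigma$ if $V:=\kappa_1^{-1}V_1+V_2$ and $\kappa_1>0$ is small.

\step{Conclusion}
The gradient of $V_0:=\frac12|z|^2-\frac14P_0$ with respect to a block $z_i$ is
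$\bigl(1-\frac14|z|^2-\frac14|z_i|^2\bigr)z_i$. At a critical point with $j$
nonzero blocks, each of them has squared length $4/(j+1)$. The Hessian is
negative definite in their radial directions and equals $1/(j+1)$ on the
vanishing blocks. So $V_0$ is Morse--Bott, and $\Sigma$ is its set of local
maxima. By \eqref{P0}, $\nabla V_0$ points inwards on $|z|=3$. A last
application of Lemma~\ref{bott} ends the proof. \qed

\section{Analysis near a large ball}\label{BALL}

Let $\sH_\ell$ be the space of real spherical harmonics of degree $\ell$, with
the norm of $L^2(S^2)$, and let $j_\ell$ be the spherical Bessel function. For
$\ell\ge2$ we set
\[
 \chi(r):=j_\ell(\sqrt q\,r),\qquad n_i:=\int_0^R\chi^i\,r^2dr\quad(i=2,4).
\]
Throughout this section, $R$ belongs to the unbounded sequence of zeros of
$\chi'$ and is large in terms of $\ell$. The ball of radius $R$ is denoted by
$B_R$. For functions on a domain or on $S^2$, we write
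\[
 [\phi,\psi]:=\phi\nabla\psi-\psi\nabla\phi .
\]

\step{The critical eigenspace}
The first assertion of the next lemma is known \cite{HS}. We include a proof,
which also gives the second.

\begin{lemma}\label{bessel}
On $B_R$, the kernel of $A-q$ is $\{\chi Y:Y\in\sH_\ell\}$. Moreover,
$|j_{l}'(\sqrt qR)|\ge R^{-2}/C_\ell$ for $l\le3\ell$, $l\ne\ell$.
\end{lemma}

\begin{proof}
We have $j_l'=\re h_l'$, where the spherical Hankel function satisfies
\[
 h_l'(t)=t^{-l-2}p_l(t)e^{it}
 =(-i)^l\,\frac{e^{it}}t\Bigl(1+i\,\frac{l(l+1)+2}{2t}+O(t^{-2})\Bigr).
\]
Here $p_l$ is a polynomial with coefficients in $\mathbb Z[i]$. It has no
positive zero, by the Wronskian identity. For $l\ne\ell$, the expansion shows
that $t^3|\im(h_\ell'\overline{h_l'})|$ is bounded away from zero for large $t$.
At a zero of $j_\ell'$, this quantity equals $t^3|h_\ell'|\,|j_l'|$, which
proves the estimate.

A common zero $t>0$ of $j_\ell'$ and $j_l'$ would be a root of the nonzero
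integer polynomial $\im(p_\ell\overline{p_l})$. Then both $t$ and
$e^{2it}=-\overline{p_\ell(t)}/p_\ell(t)$ would be algebraic, contrary to
Lindemann's theorem. Separation of variables now gives the first assertion.
\end{proof}

\step{Deformation of the ball}
Let $\theta$ be small in
$\mathcal Y:=\sH_0\oplus\sH_2\oplus\dots\oplus\sH_{2\ell}$. We map $B_R$ onto
$\Omega_{R,\theta}$ by
\begin{equation}\label{pull}
 r\omega\mapsto r\bigl(1+\varsigma(r/R)\theta(\omega)\bigr)\omega,
\end{equation}
where $\varsigma$ is a fixed smooth function that vanishes near $0$ and equals
$1$ near $1$. Scalars are pulled back by composition. Velocities are pulled back
by the Piola transform, which preserves $\boldsymbol V$. Then $a$ and $b$ depend
smoothly on $\theta$. So does, in every Sobolev norm, the spectral projection of
$A$ for the $2\ell+1$ eigenvalues near $q$; see \cite{Henry2}. We parametrize
its range by linear maps $I_\theta$ on $\sH_\ell$, smooth in $\theta$, with
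\[
 I_0Y=\chi Y,\qquad \|I_\theta Y\|^2=n_2\|Y\|^2 .
\]
The operator $A_\theta:=I_\theta^{-1}AI_\theta$ on $\sH_\ell$ is symmetric.

\begin{lemma}\label{shape}
We have $A_\theta=q(I+S_\theta+O(\|\theta\|^2))$, where $S_\theta$ is linear in
$\theta$ and $\|\theta\|/C_\ell\le\|S_\theta\|\le C_\ell\|\theta\|$. The map
$\theta\mapsto A_\theta$ is a diffeomorphism from a neighborhood of $0$ in
$\mathcal Y$ onto a neighborhood of $qI$ in the symmetric operators on
$\sH_\ell$.
\end{lemma}

\begin{proof}
Hadamard's formula for the Neumann problem gives
\[
 \int_{S^2}Y\,S_\theta Y=\frac{R\chi(R)^2}{q\,n_2}
 \int_{S^2}\theta\bigl(|\nabla Y|^2-qR^2Y^2\bigr).
\]
As $R\to\infty$, we have $qR^2\chi(R)^2\to1$ and $2qn_2/R\to1$, so this
expression tends to $-2\int_{S^2}\theta Y^2$. The squares $Y^2$ span a rotation
invariant subspace of $\mathcal Y$. It is all of $\mathcal Y$, because the
Legendre polynomials satisfy $\int_{-1}^1\mathrm P_\ell^2\,\mathrm P_{2i}>0$ for
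$0\le i\le\ell$. Hence the limit is an injective function of $\theta$, and the
bounds follow. Finally, $\dim\mathcal Y=(\ell+1)(2\ell+1)$ is the dimension of
the space of symmetric operators, so the inverse function theorem applies.
\end{proof}

\step{Toroidal flows}
A smooth divergence-free tangent field on $S^2$ has an orthogonal decomposition
$\ee=\sum_{L\ge1}\ee_L$, with
$\ee_L\in\mathsf T_L:=\{\omega\times\nabla Y:Y\in\sH_L\}$. We associate with it
the field $\hat\ee:=r^{-1}\chi(r)^2\ee(\omega)$ on $B_R$. For $Y,Y'\in\sH_\ell$,
the field $\ee=[Y,Y']$ is divergence-free, and $\hat\ee=[\chi Y,\chi Y']$. Its
components vanish for $L\ge2\ell$, since its scalar curl is a polynomial of
degree at most $2\ell-1$.

\begin{lemma}\label{tor}
On $B_R$, we have $b(\hat\ee,\nabla\psi)=0$ for every $\psi\in H^1(B_R)$, and
\[
 b(\hat\ee,\hat\ee)=\sum_L\beta_L\|\ee_L\|^2,\qquad
 \text{with }\ \beta_1\ge\beta_2\ge\dots>0\ \text{ and }\ \beta_1\ge1/C_\ell .
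\]
\end{lemma}

\begin{proof}
The operator $B$ commutes with the action of $O(3)$. The fields
$u(r)\ee(\omega)$, $\ee\in\mathsf T_L$, span a full isotypic component, because
the other vector harmonics $Y\omega$ and $\nabla Y$ of degree $L$ have the
opposite parity. By Schur's lemma, $B$ acts on this component through the radial
factor only. Such fields are orthogonal to gradients, which gives the first
claim.

For $\ee\in\mathsf T_L$ with $\|\ee\|=1$, the symmetrized covariant derivative
of $\ee$ has squared norm $\frac12(L(L+1)-2)$. Hence
\[
 a(u\ee,u\ee)=a_L(u):=\int_0^R\Bigl[\frac\eta2\Bigl(u'-\frac ur\Bigr)^2
 +\frac\eta2\bigl(L(L+1)-2\bigr)\frac{u^2}{r^2}+\lambda u^2\Bigr]r^2dr .
\]
The variational characterization of $B$ gives the asserted formula, with
\[
 \beta_L=\sup_u\Bigl\{2\int_0^R\chi^2u\,r\,dr-a_L(u)\Bigr\}>0 .
\]
The class of profiles $u$ does not depend on $L$, and $a_L$ is nondecreasing in
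$L$. A fixed small nonnegative profile with compact support gives the bound on
$\beta_1$.
\end{proof}

\step{Gaussian beams}
To a positively oriented orthonormal basis $(e',e'',e)$ of $\R^3$ we attach the
\emph{beam} with axis $e$,
\[
 U(\omega):=c_\ell\,(e'\cdot\omega+i\,e''\cdot\omega)^\ell .
\]
The constant $c_\ell>0$ is chosen so that the two \emph{components} $\re U$ and
$\im U$ are orthonormal in $\sH_\ell$. The \emph{current} of the beam is
$\ee_U:=[\re U,\im U]$. The numbers
\[
 \gamma_\ell:=\int_{S^2}(\re U)^4,\qquad b_\ell:=b(\hat\ee_U,\hat\ee_U)
\]
do not depend on the basis. A rotation about the axis shows that
\begin{equation}\label{self}
 \int_{S^2}(x\re U+y\im U)^4=\gamma_\ell\,(x^2+y^2)^2\qquad(x,y\in\R).
\end{equation}

\begin{lemma}\label{beams}
Fix finitely many beams with pairwise nonparallel axes, independent of $\ell$.
If $Y,Y'$ are components of different beams, and $Y'',Y'''$ are components of
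any of the beams, then
\[
 \Bigl|\int_{S^2}YY'\Bigr|+\gamma_\ell^{-1}\Bigl|\int_{S^2}YY'Y''Y'''\Bigr|\le C\ell^{-1/2},
 \qquad
 b\bigl([\chi Y,\chi Y'],[\chi Y,\chi Y']\bigr)\le C\ell^{-1/4}\,b_\ell .
\]
Moreover, $b_\ell\ge1/C_\ell$.
\end{lemma}

\begin{proof}
Put $t=e\cdot\omega$. We have $|U|=c_\ell(1-t^2)^{\ell/2}$ and
$\int_{S^2}(1-t^2)^i\asymp(1+i)^{-1/2}$. Hence
$c_\ell^2\asymp\gamma_\ell\asymp\ell^{1/2}$ and
\[
 |U|+\ell^{-1}|\nabla U|\le C\ell^{1/4}e^{-(\ell-1)t^2/2}.
\]
Two distinct great circles cross transversally, so the product of two such
Gaussians with nonparallel axes has integral at most $C/\ell$. This proves the
first estimate. For $\ee:=[Y,Y']$, it also gives
$\|\ee\|_{L^1}^2\le C\ell$ and $\|\ee\|^2\le C\ell^2$.

Let $\Pi_L$ be the orthogonal projection onto
$\mathsf T_1\oplus\dots\oplus\mathsf T_L$. By rotation invariance, the pointwise
sum of the squared lengths of an orthonormal basis of this space is constant,
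and thus at most $CL^2$. Therefore $\|\Pi_L\ee\|\le CL\|\ee\|_{L^1}$, and
\begin{equation}\label{up}
 \|\Pi_L\ee\|^2\le C\min\{L^2\ell,\ell^2\}\le C\,\ell^{7/4}L^{1/2}.
\end{equation}
On the other hand, $\ee_U=\ell c_\ell^2(1-t^2)^{\ell-1}\,e\times\omega$. For
$1\le L\le2\ell$, let $i=\lfloor(L-1)/2\rfloor$ and
$\uu=(1-t^2)^i\,e\times\omega$. Then $\Pi_L\uu=\uu$,
$\|\uu\|^2\asymp L^{-1/2}$ and $\int_{S^2}\ee_U\cdot\uu\asymp\ell$. It follows
that
\begin{equation}\label{low}
 \|\Pi_L\ee_U\|^2\ge\ell^2L^{1/2}/C .
\end{equation}
By Lemma~\ref{tor} and summation by parts,
\[
 b(\hat\ee,\hat\ee)=\sum_{L<2\ell}(\beta_L-\beta_{L+1})\|\Pi_L\ee\|^2
 +\beta_{2\ell}\|\Pi_{2\ell}\ee\|^2 ,
\]
and the same formula holds for $\ee_U$. All coefficients are nonnegative, so
\eqref{up} and \eqref{low} give the second estimate. Finally,
$b_\ell\ge\beta_1\|\Pi_1\ee_U\|^2\ge1/C_\ell$.
\end{proof}

\step{The traction-free boundary}
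In case (T), gradient forces also move the fluid. We show that their effect is
small in a large container. For $Y_1,\dots,Y_4\in\sH_\ell$ of norm at most $1$
and $\phi_i=I_\theta Y_i$, define, on $\Omega_{R,\theta}$,
\[
 \Xi_1(\theta):=b\bigl(\nabla(\phi_1\phi_2),\nabla(\phi_3\phi_4)\bigr),\qquad
 \Xi_2(\theta):=b\bigl(\nabla(\phi_1\phi_2),[\phi_3,\phi_4]\bigr).
\]

\begin{lemma}\label{traction}
We have $\Xi_2(0)=0$ and $|\Xi_1(0)|+\|d\Xi_2(0)\|\le C_\ell R^{-1/2}$.
\end{lemma}

\begin{proof}
Both functions vanish identically in case (W), so we assume (T).
Lemma~\ref{tor} gives $\Xi_2(0)=0$. We differentiate along $\delta\theta$ at
$\delta=0$, where $\|\theta\|\le1$. In this proof, the constants in $O(\cdot)$
may depend on $\ell$ but not on $R$, and $x$ is the space variable.

Let $\phi=\chi Y$ be one of the four functions, and put
$S\phi:=\chi S_\theta Y$. Its derivative $\dot\phi$ with respect to $\delta$, at
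fixed $x$, satisfies
\[
 -\Delta\dot\phi-q\dot\phi=qS\phi\ \text{ in }B_R,\qquad
 \partial_r\dot\phi=-R\theta\,\partial_r^2\phi
 +R^{-1}\nabla_{S^2}\theta\cdot\nabla_{S^2}\phi\ \text{ at }r=R .
\]
The function $\dot\phi-\frac12x\cdot\nabla S\phi$ solves the homogeneous
Helmholtz equation. Its Neumann data are $O(1)$ and have degree at most
$3\ell$. By Lemma~\ref{bessel},
\[
 \dot\phi=\tfrac12x\cdot\nabla S\phi+\sum_{l\le3\ell}j_l(\sqrt q\,r)\,Y^{(l)},
 \qquad Y^{(l)}\in\sH_l,\quad \|Y^{(l)}\|=O(R^2)\ \text{ for }l\ne\ell .
\]
Since $\Xi_2(0)=0$ for all choices of the $Y_i$, replacing $Y$ by
$Y-\delta Y^{(\ell)}$ does not change the derivative of $\Xi_2$. We may thus
assume that $Y^{(\ell)}=0$.

Let a bullet denote the $\delta$-derivative after the pullback \eqref{pull}.
The functions $j_l(\sqrt q\,r)Y$, with $Y\in\sH_l$ normalized, are
$O((1+r)^{-1})$ together with their derivatives. Hence $\bg:=[\phi_3,\phi_4]$
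satisfies
\begin{equation}\label{gest}
 \|\bg\|=O(1),\qquad \|\bg^\bullet\|=O(R^2).
\end{equation}
Moreover, the boundary values of $\phi_1\phi_2$ and $(\phi_1\phi_2)^\bullet$,
seen as functions on $S^2$, are $O(R^{-2})$ and $O(1)$ in $C^2(S^2)$.

Let $h$ be the harmonic function in $\Omega_{R,\delta\theta}$ that equals
$\phi_1\phi_2$ on the boundary. Rescaling to unit size and using $H^2$
regularity, we find at $\delta=0$
\begin{equation}\label{hest}
\begin{gathered}
 \|h\|_{L^\infty}=O(R^{-2}),\qquad \|\nabla h\|=O(R^{-3/2}),\\
 \|\nabla^2h\|=O(R^{-5/2}),\qquad \|(\nabla^2h)^\bullet\|=O(R^{-1/2}).
\end{gathered}
\end{equation}
Since $\phi_1\phi_2-h$ vanishes on the boundary,
$B\nabla(\phi_1\phi_2)=B\nabla h$. Together with $\|B\|\le1/\lambda$, this gives
$\Xi_1(0)=O(R^{-3})$. As $\nabla h\in\boldsymbol V$, we can also write
\[
 B\nabla h=\lambda^{-1}\nabla h+\vv',\qquad
 a(\vv',\uu)=-\frac\eta\lambda\int\nabla^2h:D\uu\quad\text{for all }\uu\in\boldsymbol V .
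\]
If $\eta=0$, then $\vv'=\boldsymbol0$. If $\eta>0$, the rescaled Korn inequality
shows that $a$ is coercive in $H^1(B_R)$, uniformly for $R\ge1$. The
$\delta$-derivative of the pulled back form is uniformly bounded there, because
the displacement in \eqref{pull} has uniformly bounded first and second
derivatives. Thus \eqref{hest} yields $\|\vv'\|_{H^1}=O(R^{-5/2})$ and
$\|\vv'^\bullet\|_{H^1}=O(R^{-1/2})$. By \eqref{gest}, the derivative of
$\int\vv'\cdot\bg$ is $O(R^{-1/2})$.

Finally, $\bg$ is tangent to the boundary for every $\delta$, so
$\int\nabla h\cdot\bg=-\int h\dv\bg$. At $\delta=0$, $\dv\bg$ vanishes and has
the derivative $-q(\phi_3S\phi_4-\phi_4S\phi_3)$, whose $L^1$ norm is $O(R)$.
Hence the derivative of $\int\nabla h\cdot\bg$ is $O(R^{-1})$.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{PROOF}

We first fix the model system and the beams. Then we take $\ell$ large, then the
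size $\delta$ of the deformation small, and last the amplitude $\eps$ small.

\step{The amplitude equation}
Consider a domain on which the maximum $\sigma_0$ of $s$ over the spectrum of
$A$ is positive. Let $\mathcal W:=\ker(s(A)-\sigma_0)$ and
$\sigma=\sigma_0-\eps^2$. At $\eps=0$, the linearized system has the kernel
$\mathcal W$, and the rest of its spectrum is negative and bounded away from
zero.

We apply the center manifold theorem with the parameter $\sigma$
\cite[Ch.~6]{Henry}, and the invariant foliation theorem \cite{CHT}. After a
cutoff of the nonlinearity outside a neighborhood of $0$ independent of $\eps$,
they give the following.
\begin{itemize}
\item[(C)] There is an invariant graph over $\mathcal W$, of any prescribed
finite smoothness jointly with $\sigma$. The space $\mathcal X$ is the union of
leaves, one through each point of this graph. The leaves are uniformly Lipschitz
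graphs over the stable subspace and depend continuously on their base points.
Solutions starting on the same leaf approach each other exponentially, uniformly
for small $\eps$.
\end{itemize}
Over the point $\phi\in\mathcal W$, the remaining part of the order parameter is
$O(\|\phi\|^3)$, and
$\vv=B\bigl((\alpha(A)\phi)\nabla\phi\bigr)+O(\|\phi\|^3+\eps^2\|\phi\|^2)$.
This is also true for $\rho>0$, as the inertial terms are of higher order. The
equation on the center manifold is therefore
\begin{equation}\label{red}
 \phi'=\eps^2\phi+\mathcal C(\phi)+O(\|\phi\|^4+\eps^2\|\phi\|^3),
\end{equation}
with a homogeneous cubic field $\mathcal C$.

To compute $\mathcal C$, put $K:=qA^{-1}$ on $\mathcal W$. There we have
$\alpha(A)=-\frac{\sigma_0}{mq}K$. Testing \eqref{phase} with $K\psi$, where
$\psi\in\mathcal W$, gives
\begin{equation}\label{cubic}
 \iO\mathcal C(\phi)K\psi=-mq\,d\mathcal E_4(\phi)\psi
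 +\frac{\sigma_0}{mq}\,b\bigl((K\phi)\nabla\phi,(K\psi)\nabla\phi\bigr).
\end{equation}
We are going to construct a domain for which $\phi+\mathcal C(\phi)$ takes the
form \eqref{ode}.

\step{Choice of the model system}
Take $n$ from Proposition~\ref{model}, and fix beams $U_1,\dots,U_n$ with
pairwise nonparallel axes. For fixed $\ell$, the numbers $b_\ell$ and
$n_4\gamma_\ell$ are bounded away from zero as $R\to\infty$. We may thus choose
$R=R_\ell$ so large that Section~\ref{BALL} applies and that the bound in
Lemma~\ref{traction} satisfies
\begin{equation}\label{Rl}
 C_\ell R^{-1/2}\le\ell^{-1}\min\{b_\ell,\,n_4\gamma_\ell\}.
\end{equation}
The Gram matrices $\bigl(b_\ell^{-1}b(\hat\ee_{U_i},\hat\ee_{U_j})\bigr)_{ij}$
are positive semidefinite and have unit diagonal. Along a subsequence of the
degrees $\ell$, to which we restrict ourselves, they converge to a matrix $G$
with the same properties.

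Let $E$, $x$, $y$, $V$ and $Z_*$ be given by Proposition~\ref{model} for this
$G$. Define $J(\xi,\zeta_+,\zeta_-):=(\xi,\zeta_+,-\zeta_-)$, and let $E_\pm$ be
the eigenspaces of $J$ for the eigenvalues $\pm1$. Then $x\circ J=x$ and
$y\circ J=-y$.

\step{Choice of the critical modes}
Fix a norm on the space of quartic forms on $E$. The fourth powers of linear
forms span this space, and $|z|^4$ is a positive multiple of the average of
$(e\cdot z)^4$ over all unit vectors $e$. The same holds in each block. Hence a
nonzero linear functional that is nonnegative on all fourth powers is positive
at $P_0$. So $P_0$ is an interior point of the convex cone which they generate.

Using barycentric coordinates in a small simplex around $P_0$, we find
$r_0,\tau>0$, finitely many vectors $e_i\in E$, and continuous functions
$t_i\ge0$ on the ball $\mathcal B:=\{P:\|P-P_0\|\le r_0\}$, such that
\[
 P(z)=\tau^4\sum_{j=1}^n(x_j^2+y_j^2)^2+\sum_it_i(P)^4(e_i\cdot z)^4
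 \qquad\text{for }P\in\mathcal B .
\]
For a large constant $\Lambda$, there are positive definite matrices $H(P)$,
continuous in $P\in\mathcal B$, with
\[
 \tau^2(|x|^2+|y|^2)+\sum_it_i(P)^2(e_i\cdot z)^2+|H(P)z|^2=\Lambda|z|^2 .
\]
Fix an integer $N'$ such that the form $N'^{-1}\sum_l(H(P)z)_l^4$ has norm at
most $r_0/4$ for all $P\in\mathcal B$. Choose further beams $U_i'$ and
$U''_{li}$, so that all axes are pairwise nonparallel, and define
$\tilde T=\tilde T(P):E\to\sH_\ell$ by
\begin{align*}
 \tilde Tz:={}&\tau\sum_{j=1}^n\bigl(x_j\re U_j+y_j\im U_j\bigr)
 +\sum_it_i(P)(e_i\cdot z)\re U_i'\\
 &+N'^{-1/2}\sum_{l=1}^{\dim E}\sum_{i=1}^{N'}(H(P)z)_l\re U''_{li}.
\end{align*}
The first sum carries the currents, the second adjusts the quartic form, and the
third adjusts the $L^2$ norm.

In what follows, $o(1)$ denotes terms whose coefficients tend to zero as
$\ell\to\infty$, uniformly in $P\in\mathcal B$. By Lemma~\ref{beams},
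$\tilde T^*\tilde T=\Lambda I+o(1)$. Hence
$T:=\tilde T(\tilde T^*\tilde T/\Lambda)^{-1/2}=\tilde T(I+o(1))$ is continuous
in $P$. By \eqref{self} and Lemma~\ref{beams},
\begin{equation}\label{TP}
 \|Tz\|^2=\Lambda|z|^2,\qquad
 \Bigl\|\gamma_\ell^{-1}\int_{S^2}(T\,\cdot\,)^4-P\Bigr\|\le\frac{r_0}4+o(1).
\end{equation}
Next, for $z,z'\in E$, and with $x'=x(z')$ and $y'=y(z')$,
\[
 [\tilde Tz,\tilde Tz']=\tau^2\sum_{j=1}^n(x_jy_j'-y_jx_j')\,\ee_{U_j}
 +\text{terms involving two different beams}.
\]
By Lemma~\ref{beams} and the Cauchy--Schwarz inequality for $b$, the latter terms
are negligible relative to $b_\ell$. Recalling \eqref{ZG}, we obtain on $B_R$
\begin{equation}\label{TZ}
 b\bigl([\chi TJz,\chi Tz],[\chi Tz',\chi Tz]\bigr)
 =-2\tau^4b_\ell\bigl(Z_*(z)\cdot z'+o(1)\bigr).
\end{equation}

\step{Choice of the container}
For small $\delta>0$, put $q_+:=q(1+\delta)$. Since the maximum of $s$ is
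nondegenerate, there is $q_-=q(1-\delta+O(\delta^2))$ with $s(q_-)=s(q_+)$. By
Lemma~\ref{shape}, there is $\theta=\theta(\delta,P)\in\mathcal Y$, continuous
in $P$, such that
\[
 A_\theta=q_\pm\ \text{ on }TE_\pm,\qquad
 A_\theta=q(1+2\delta)\ \text{ on }(TE)^\perp .
\]
Moreover, $\theta=\delta\theta_1+O(\delta^2)$ with $\|S_{\theta_1}\|\le2$, so
that $\|\theta_1\|\le C_\ell$. This bound does not depend on $T$ or $R$, and we
take it to be included as a factor in the constant $C_\ell$ of \eqref{Rl}.

The other eigenvalues of $A$ on $\Omega_{R,\theta}$ stay away from $q$. Thus,
for small $\delta$,
\[
 \sigma_0=s(q_+)=\sigma_c-O(\delta^2)<\sigma_c,\qquad \mathcal W=I_\theta TE .
\]
We use the coordinates $\phi=K^{-1/2}I_\theta Tz$ on $\mathcal W$. They satisfy
\begin{equation}\label{coord}
 \iO\phi K\phi=\Lambda n_2|z|^2,\qquad K=I-\delta J+O(\delta^2).
\end{equation}

\step{Expansion of the cubic term}
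Let $\phi,\psi\in\mathcal W$ have the coordinates $z,z'$. From
$\psi\nabla\phi=\frac12\nabla(\phi\psi)+\frac12[\psi,\phi]$ and \eqref{coord},
we get
\[
 b\bigl((K\phi)\nabla\phi,(K\psi)\nabla\phi\bigr)
 =d\bigl(\tfrac1{16}b(\nabla\phi^2,\nabla\phi^2)\bigr)\psi+\delta\,\Theta_\delta(z)\cdot z',
\]
where
\[
 \Theta_\delta(z)\cdot z'=\frac1{4\delta}\,b\bigl(\nabla\phi^2,[\psi,\phi]\bigr)
 -b\bigl((J\phi)\nabla\phi,\psi\nabla\phi\bigr)
 -b\bigl(\phi\nabla\phi,(J\psi)\nabla\phi\bigr)+O(\delta).
\]
Let $\delta\to0$ with $\ell$ fixed; all limits are uniform in $P\in\mathcal B$.
The first term tends to a multiple of $d\Xi_2(0)\theta_1$. In the other two
terms, we split each force into a gradient and a bracket. On the ball, the mixed
products vanish by Lemma~\ref{tor}, and the products of gradients are of the type
$\Xi_1(0)$. The only other contribution is
$-\frac14b([J\phi,\phi],[\psi,\phi])$. By Lemma~\ref{traction}, \eqref{Rl} and
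\eqref{TZ},
\begin{equation}\label{limZ}
 \lim_{\delta\to0}\Theta_\delta=\tfrac12\tau^4b_\ell\bigl(Z_*+o(1)\bigr).
\end{equation}

We now introduce the positive constants $c_1:=mq\,k_4n_4\gamma_\ell$ and
$c_2:=\sigma_c\tau^4b_\ell/(2mq)$, and set
\[
 P_\delta(z):=\frac4{c_1}\Bigl(mq\,\mathcal E_4(\phi)
 -\frac{\sigma_0}{16mq}\,b(\nabla\phi^2,\nabla\phi^2)\Bigr),\qquad
 Z_\delta:=\frac{\sigma_0}{mq\,c_2}\,\Theta_\delta,\qquad
 \kappa:=\frac{c_2}{c_1}\,\delta .
\]
By \eqref{cubic} and \eqref{coord}, the field $\mathcal C$ is given in these
coordinates by $\frac{c_1}{\Lambda n_2}\bigl(-\frac14\nabla P_\delta+\kappa Z_\delta\bigr)$.
We remove the positive prefactor by a dilation of $z$. Then
$\phi+\mathcal C(\phi)$ becomes
\begin{equation}\label{final}
 z-\tfrac14\nabla P_\delta(z)+\kappa Z_\delta(z).
\end{equation}

\step{A fixed point argument}
Both $P_\delta$ and $Z_\delta$ depend continuously on $P\in\mathcal B$. By
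\eqref{quartic}, \eqref{Rl}, \eqref{TP} and \eqref{limZ}, we can fix $\ell$ so
large that, for all small $\delta$ and all $P\in\mathcal B$, we have
$\|P_\delta-P\|\le r_0/2$ and $Z_\delta$ lies in the neighborhood of $Z_*$ given
by Proposition~\ref{model}.

Next, fix $\delta$ so small that also $\kappa<\kappa_0$ and
$4\kappa\|V\|\le r_0/2$. The continuous map
\[
 P\mapsto P_0-4\kappa V+(P-P_\delta)
\]
sends $\mathcal B$ into itself, so it has a fixed point by Brouwer's theorem. For
the corresponding container, the identity $P_\delta=P_0-4\kappa V$ holds exactly.
Thus \eqref{final} has the form \eqref{ode}, and it is admissible on
$\{|z|\le3\}$.

By taking $\delta$ small, we also ensure that $\Omega_{R,\theta}$ is strictly
convex, that $\|\theta\|_{C^k}<\eps_0$, that $\sigma_0>\sigma_c-\eps_0$ and, by
\eqref{P0}, that
\begin{equation}\label{diss}
 z\cdot\mathcal C(z)\le-\tfrac14|z|^4 .
\end{equation}

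\step{Conclusion}
The container is now fixed. Replace $z$ by $\eps z$ and $t$ by $\eps^{-2}t$ in
\eqref{red}. As $\eps\to0$, the resulting field converges to \eqref{final} in
$C^k(\{|z|\le3\})$. Hence the field on the center manifold is admissible on
$\{|z|\le3\eps\}$ for all small $\eps>0$. This determines the interval
$\mathcal I$.

By \eqref{red} and \eqref{diss}, there is $r_1>0$, independent of $\eps$, such
that $|z|$ is strictly decreasing as long as $3\eps\le|z|\le r_1$. So every orbit
on the center manifold that starts in $\{|z|<r_1\}$ enters $\{|z|<3\eps\}$. By
(C), the solutions starting in a sufficiently small ball
$\mathcal U\subset\mathcal X$, independent of $\eps$, stay as close to $0$ as we
wish and never meet the cutoff. This proves (i).

The attracting manifolds of the admissible field lie in $\mathcal U$ for small
$\eps$. By (C), they are exponentially attracting in $\mathcal X$. The inverses
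of the maps $\pi$ give the embeddings $\iota_i$, which proves (ii).

The union of their basins is open in $\mathcal X$, and it is dense in the part
$\{|z|<r_1\}$ of the center manifold. Take any point of $\mathcal U$, and
approximate the base point of its leaf by points of these basins. On the leaves
through the approximating points, choose the elements having the same stable
component as the given point. By (C), they converge to the given point and belong
to the basins. Exponential convergence to a trajectory follows from (C) and (D1).
This proves (iii), and with it Theorem~\ref{main}. \qed

\end{document}
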